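\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hb}{\mathrm{H}_{\mathrm{b}}}
\newcommand{\Li}{L^\infty}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[The Quillen criterion for bounded cohomology]{A short proof of the Quillen stability criterion for bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability criterion of De la Cruz Mengual and Hartnick for continuous bounded cohomology, in its full quantitative form. It uses neither spectral sequences nor Banach coefficient modules.
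\end{abstract}

\maketitle

\section{Introduction}

A chain $G_0<G_1<G_2<\cdots$ of locally compact groups is \emph{bc-stable} if, in each degree $q$, the restriction map $\Hb^q(G_{r+1})\to\Hb^q(G_r)$ in real continuous bounded cohomology is bijective for all large $r$.

In ordinary group homology, the standard route to such statements is due to Quillen. One lets $G_r$ act highly transitively on a highly acyclic complex whose stabilizers are earlier groups of the chain, and inspects a spectral sequence; Bestvina \cite{Bestvina} and Kerz \cite{Kerz} give brief accounts. Monod \cite{Monod-Stab} brought this method to bounded cohomology in order to treat general and special linear groups. De la Cruz Mengual and Hartnick extended it to a general criterion \cite[Theorems B and 4.6]{DH}. They applied it to other classical groups \cite{DH2}, and Kastenholz and Sroka \cite{KS} applied it to discrete linear groups.

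Here we prove this criterion, under the same hypotheses and with the same range, by a shorter and more elementary argument. From the theory of bounded cohomology we import two standard facts about trivial coefficients, stated in Section \ref{SecBackground}.

\subsection{General setting}
We adopt the terminology of \cite{DH}. Throughout, $0\in\N$, and $G$ is a locally compact group that is second-countable or discrete. If $G$ is not discrete, a \emph{Lebesgue $G$-space} is a standard Borel $G$-space with an invariant class of probability measures. If $G$ is discrete, it is a non-empty $G$-set with the counting measure. Morphisms are equivariant Borel maps preserving the measure classes; we only use that preimages of null sets are null.

A \emph{Lebesgue $G$-complex} is a semi-simplicial object $X=(X_p)_{p\ge0}$ in this category. We let $X_{-1}$ be a point and write $\delta_i\colon X_p\to X_{p-1}$, $0\le i\le p$, for the face maps. The operators $d_p:=\sum_{i=0}^p(-1)^i\delta_i^*$ form a complex
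\[
0\to\Li(X_{-1})\xrightarrow{d_0}\Li(X_0)\xrightarrow{d_1}\Li(X_1)\xrightarrow{d_2}\cdots .
\]
One calls $X$ \emph{boundedly $\gamma$-acyclic} if this complex is exact at $\Li(X_p)$ for all $p\le\gamma$, and \emph{essentially $\tau$-transitive} if $X_p$ contains a conull orbit for all $p\le\tau$.

In the latter case, a \emph{generic flag} consists of points $o_p\in X_p$, $-1\le p\le\tau$, with conull orbits, each a face of the next. Their stabilizers $H_p$ are closed \cite[Corollary 2.1.20]{Zimmer}, and $H_{-1}=G$. The orbit of $\delta_i(o_p)$ has conull preimage under $\delta_i$, so it is the orbit of $o_{p-1}$. Hence we can choose $w_{p,i}\in G$ with\footnote{This element is called $w_{p-1,i}$ in \cite{DH}.}
\[
\delta_i(o_p)=w_{p,i}^{-1}\,o_{p-1}\qquad(0\le i\le p\le\tau).
\]
As $H_p$ fixes $\delta_i(o_p)$, conjugation $h\mapsto w_{p,i}hw_{p,i}^{-1}$ is a homomorphism $\Int(w_{p,i})\colon H_p\to H_{p-1}$.

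\subsection{A comparison theorem for stabilizers}
Call a linear map of $\N$-graded vector spaces \emph{$n$-connected} if it is injective in degrees $\le n$ and surjective in degrees $<n$. For $n<0$ this is no condition. A chain map, or a continuous group homomorphism, is $n$-connected if the map it induces in cohomology, respectively in $\Hb^\bullet$, is so. The following statement takes the place of the spectral sequence in \cite[Theorem A]{DH}.

\begin{thmx}\label{ThmA}
Let $n\ge1$, and let $X$ be a boundedly $(n-1)$-acyclic and essentially $n$-transitive Lebesgue $G$-complex. Choose a generic flag and elements $w_{p,i}$, and put
\[
D_p:=\sum_{i=0}^p(-1)^i\Int(w_{p,i})^*\colon\ \Hb^\bullet(H_{p-1})\to\Hb^\bullet(H_p)\qquad(0\le p\le n).
\]
If $D_p$ is $(n+1-p)$-connected for every even $p$ with $2\le p\le n$, then $D_0$ is $n$-connected.
\end{thmx}

\subsection{Quillen families}
Let $R\in\N\cup\{\infty\}$. Consider locally compact groups $G_r$, indexed by the $r\in\N$ with $r\le R$, which are all second-countable or all discrete. Put $G_r:=\{1\}$ for $r<0$, and suppose that a continuous embedding $\iota_r\colon G_r\to G_{r+1}$ is given for each integer $r<R$. For $0\le r\le R$, let $X(r)$ be a Lebesgue $G_r$-complex and let $\gamma(r),\tau(r)\in\N\cup\{\pm\infty\}$.

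\begin{defn}[{\cite[Definition 4.2]{DH}}]
These data form a \emph{measurable $(R,\gamma,\tau)$-Quillen family} if the following hold for $0\le r\le R$.
\begin{enumerate}
\item[(MQ1)] $X(r)$ is boundedly $\gamma(r)$-acyclic.
\item[(MQ2)] $X(r)$ is essentially $\tau(r)$-transitive.
\item[(MQ3)] For some generic flag in $X(r)$, with stabilizers $H_p$ and elements $w_{p,i}$, there are continuous surjective homomorphisms $\pi_p\colon H_p\to G_{r-p-1}$ with amenable kernels ($-1\le p\le\tau(r)$) such that one of the following holds for all $0\le i\le p\le\tau(r)$:
\begin{enumerate}
\item[(a)] the maps $\pi_p$ are identities, and $\Int(w_{p,i})=\iota_{r-p-1}$;
\item[(b)] $\pi_{p-1}\circ\Int(w_{p,i})=\iota_{r-p-1}\circ\pi_p$;
\item[(c)] $\pi_{p-1}\circ\Int(w_{p,i})\circ\sigma_p=\iota_{r-p-1}$, where $\sigma_p$ is a continuous homomorphic section of $\pi_p$.
\end{enumerate}
\end{enumerate}
\end{defn}

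\begin{thmx}[De la Cruz Mengual--Hartnick]\label{ThmB}
If $(G_r,X(r))$ is a measurable $(\infty,\gamma,\tau)$-Quillen family and $\gamma(r),\tau(r)\to\infty$ as $r\to\infty$, then $(G_r)$ is bc-stable.
\end{thmx}

This is a consequence of the main theorem of \cite{DH}, which gives an explicit range and also covers finite $R$. We state that result as Theorem \ref{Main} and prove it in Section \ref{SecProof}.

\subsection{Relation to earlier proofs}
We keep Quillen's strategy and the spaces of cochains used in \cite{DH}. The proof there has three layers, which we replace as follows.
\begin{itemize}
\item It sets up coefficient modules, adapted to uncountable groups, in order to quote exactness and induction theorems for them. We work with real-valued functions only. Exactness follows by averaging (Lemma \ref{Exact}), and induction is a change of variables (Lemma \ref{Shapiro}).
\item It compares two spectral sequences and computes the differentials on the first page. We instead shorten an exact sequence by \emph{two terms at a time} (Lemma \ref{Shift}). The maps $D_p$ with $p$ odd then never appear, so (MQ3) is needed only for even $p$.
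\item It clears a diagonal of the second page by an induction with separate parity cases \cite[Lemmas 4.7 and 5.1]{DH}. Our inductive step has no cases. It only uses that the numerical hypothesis passes from $(q,r)$ to $(q-m,r-2m)$.
\end{itemize}

The individual devices have precedents. Lemma \ref{Shift} is a form of classical dimension shifting \cite[III.7]{Brown}, and could also be read off from the spectral sequence. Treating injectivity and surjectivity together, as the vanishing of a relative group, is customary in homological stability; see \cite{Essert,SW}. Lemma \ref{Exact} can also be deduced from \cite[Lemmas 8.2.4 and 8.2.5]{Monod-Book}, and the use of the open mapping theorem to bound primitives is familiar from \cite{MM,MN}. Lemma \ref{Shapiro} is the scalar case of Monod's induction isomorphism \cite[Section 10.1]{Monod-Book}, with the formula for face maps from \cite[Lemma 3.7]{DH}. The translation of (MQ3) into cohomology follows \cite[Corollary 4.3]{DH}. All of these steps are proved below, and no result of \cite{DH} is assumed.

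\section{Exact sequences associated to Lebesgue complexes}

\subsection{Two facts about bounded cohomology}\label{SecBackground}
Recall that $\Hb^\bullet(G)$ is the cohomology of the invariant bounded continuous functions $G^{\bullet+1}\to\R$ under the homogeneous coboundary $\partial$. One has $\Hb^0(G)=\R$, and $\Hb^1(G)=0$ because bounded homomorphisms to $\R$ vanish. We use the following two facts.
\begin{enumerate}
\item[(F1)] For a closed subgroup $H<G$, the cohomology of $(\Li(G^{\bullet+1})^H,\partial)$ is canonically isomorphic to $\Hb^\bullet(H)$. If $H'<G$ is closed and $wH'w^{-1}\subset H$, then $\Int(w)^*\colon\Hb^\bullet(H)\to\Hb^\bullet(H')$ is induced by $\varphi\mapsto\varphi_w$, where $\varphi_w(g_0,\dots,g_k):=\varphi(wg_0,\dots,wg_k)$.
\item[(F2)] A continuous surjective homomorphism with amenable kernel, between locally compact groups that are both second-countable or both discrete, induces an isomorphism on $\Hb^\bullet$.
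\end{enumerate}
For (F1) see \cite[Theorem 7.5.3 and Proposition 8.4.2]{Monod-Book}, and for (F2) see \cite[Corollary 8.5.2]{Monod-Book}. For discrete groups of any cardinality, see also \cite[Theorem 4.23 and Corollary 4.25]{Frigerio}.

\subsection{Cochains with a parameter}

\begin{con}
To a Lebesgue $G$-space $Y$ we assign the cochain complex
\[
C(Y):=\Li(G^{\bullet+1}\times Y)^G,
\]
where $G$ acts diagonally and $\partial$ acts on the variables in $G$. Morphisms induce chain maps by pull-back. A Lebesgue $G$-complex $X$ thus gives a complex of cochain complexes
\begin{equation}\label{Seq}
0\to C(X_{-1})\xrightarrow{d_0}C(X_0)\xrightarrow{d_1}C(X_1)\xrightarrow{d_2}\cdots .
\end{equation}
\end{con}

We shall twice use that, for any Lebesgue $G$-space $Z$, the map
\begin{equation}\label{Untwist}
\Li(Z)\to\Li(G\times Z)^G,\qquad f\mapsto\big[(x,z)\mapsto f(x^{-1}z)\big],
\end{equation}
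is bijective. Indeed, the substitution $(x,z)\mapsto(x,x^{-1}z)$ preserves the measure class and turns the diagonal action into left translation of $x$ alone. By Fubini's theorem, a class invariant under the latter action does not depend on $x$.

\begin{lem}\label{Exact}
If $X$ is boundedly $\gamma$-acyclic, then \eqref{Seq} is exact at $C(X_p)$ for all $p\le\gamma$.
\end{lem}

\begin{proof}
Fix a degree $k$ and put $S:=G^k$. By \eqref{Untwist} with $Z=S\times X_p$, the degree $k$ part of \eqref{Seq} is isomorphic to the complex $\Li(S\times X_\bullet)$, with $d$ acting on the second variable. Exactness for $p=-1$ is clear, so let $0\le p\le\gamma$ and let $F\in\Li(S\times X_p)$ satisfy $dF=0$. By the open mapping theorem there is a constant $c$ such that every cocycle $f\in\Li(X_p)$ has a primitive of norm at most $c\|f\|_\infty$. If $G$ is discrete, we choose such a primitive for each $F(s,\cdot)$ and are done.

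Otherwise, fix a probability measure in the Haar class of $S$ and an increasing sequence of finite Borel partitions $\mathcal P_j$ that generates the Borel $\sigma$-algebra of $S$. For each non-null cell $A\in\mathcal P_j$, let $f_A\in\Li(X_p)$ be the average of $F(s,\cdot)$ over $s\in A$. By Fubini's theorem $f_A$ is a cocycle, so $f_A=db_A$ with $\|b_A\|_\infty\le c\|F\|_\infty$. The functions $B_j:=\sum_A 1_A\otimes b_A$ are uniformly bounded and therefore have a weak-$*$ cluster point $B$. By martingale convergence, $dB_j=\sum_A1_A\otimes f_A$ tends weak-$*$ to $F$. Finally, $d$ is weak-$*$ continuous, since each $\delta_i^*$ is adjoint to the push-forward of $L^1$-densities. Hence $dB=F$.
\end{proof}

\subsection{Shifting by two}
The next lemma is purely algebraic. Cochain complexes are complexes of vector spaces that vanish in negative degrees. In particular, an injective chain map is injective on $\HH^0$.

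\begin{lem}\label{Shift}
Let $n$ be an integer, and let $0\to C_0\xrightarrow{d_0}C_1\xrightarrow{d_1}C_2\xrightarrow{d_2}\cdots$ be a complex of cochain complexes that is exact at $C_p$ for all $p\le n$. If $d_p$ is $(n+1-p)$-connected for every even $p\ge2$, then $d_0$ is $n$-connected.
\end{lem}

\begin{proof}
We use induction on $n$; the cases $n\le0$ are clear. Let $n\ge1$, put $K:=\ker d_2$, and factor $d_2$ as
\[
C_2\xrightarrow{\ e\ }C_2/K\xrightarrow{\ j\ }C_3 .
\]
The complex $0\to C_2/K\xrightarrow{j}C_3\to C_4\to\cdots$ satisfies the hypotheses with $n-2$ in place of $n$. So $j$ is injective on $\HH^k$ for $k\le n-2$. Since $j\circ e=d_2$ is $(n-1)$-connected, it follows that $e$ is $(n-1)$-connected. The long exact sequence of $0\to K\to C_2\to C_2/K\to0$ now gives $\HH^k(K)=0$ for $k<n$.

The map $d_1$ embeds $Q:=C_1/d_0C_0$ into $K$. If $n\ge2$ this embedding is onto, and if $n=1$ it is still injective on $\HH^0$. Either way, $\HH^k(Q)=0$ for $k<n$. By the long exact sequence of $0\to C_0\to C_1\to Q\to0$, the map $d_0$ is $n$-connected.
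\end{proof}

\section{The case of a conull orbit}

In this section we express the cohomology of the terms of \eqref{Seq} through stabilizers and deduce Theorem \ref{ThmA}.

\begin{lem}\label{Shapiro}
Let $Y$ be a Lebesgue $G$-space, and let $y\in Y$ have conull orbit and stabilizer $H$. Then
\[
I_y\colon\Li(G^{\bullet+1})^H\to C(Y),\qquad(I_y\varphi)(\vec g,xy):=\varphi(x^{-1}\vec g)\quad(x\in G),
\]
is an isomorphism of complexes. If $\delta\colon Y'\to Y$ is a morphism, $y'\in Y'$ has conull orbit and $\delta(y')=w^{-1}y$, then $\delta^*I_y\varphi=I_{y'}\varphi_w$.
\end{lem}

\begin{proof}
Up to a null set, $Y$ is $G/H$ with its unique invariant measure class. So $C(Y)$ consists in degree $k$ of the $G$-invariant classes on $G^{k+1}\times G$ that are also right $H$-invariant in the last variable $x$. By \eqref{Untwist} with $Z=G^{k+1}$, each $G$-invariant class has the form $\varphi(x^{-1}\vec g)$ for a unique $\varphi\in\Li(G^{k+1})$. It is right $H$-invariant in $x$ exactly when $\varphi$ is $H$-invariant. Thus $I_y$ is bijective, and it visibly commutes with $\partial$. Finally,
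\[
(\delta^*I_y\varphi)(\vec g,xy')=(I_y\varphi)(\vec g,xw^{-1}y)=\varphi(wx^{-1}\vec g)=(I_{y'}\varphi_w)(\vec g,xy').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We apply Lemma \ref{Shift} to \eqref{Seq}, with $C_p:=C(X_{p-1})$. By Lemma \ref{Exact}, this sequence is exact at $C_p$ for $p\le n$. Lemma \ref{Shapiro} and (F1) identify $\HH^\bullet(C_p)$ with $\Hb^\bullet(H_{p-1})$ for $p\le n+1$, in such a way that $d_p$ induces $D_p$ for $p\le n$. So $d_p$ is $(n+1-p)$-connected for even $p$ with $2\le p\le n$. For $p>n+1$ there is nothing to check.

If $p=n+1$ is even, we need $d_p$ to be injective on $\HH^0(C_p)\cong\Hb^0(H_n)=\R$. This space is spanned by the constant function $1$, and $d_p1=\sum_{i=0}^p(-1)^i=1\ne0$. Hence $d_0$, and with it $D_0$, is $n$-connected.
\end{proof}

\section{Quillen families and their stable range}

From now on we fix a measurable $(R,\gamma,\tau)$-Quillen family.

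\begin{cor}\label{Step}
Let $-1\le r<R$ and $n\ge1$ satisfy $\gamma(r+1)\ge n-1$ and $\tau(r+1)\ge n$. If $\iota_{r-2m}$ is $(n+1-2m)$-connected whenever $2\le2m\le n$, then $\iota_r$ is $n$-connected.
\end{cor}

\begin{proof}
Consider $X(r+1)$ with the data provided by (MQ3). By (F2) the maps $\pi_p^*$ are isomorphisms, and in case (c) we have $\sigma_p^*=(\pi_p^*)^{-1}$. So each of (a), (b) and (c) gives
\[
\Int(w_{p,i})^*\circ\pi_{p-1}^*=\pi_p^*\circ\iota_{r-p}^*\qquad(0\le i\le p\le n).
\]
For even $p$, the alternating sum over $i$ yields $D_p\circ\pi_{p-1}^*=\pi_p^*\circ\iota_{r-p}^*$. Thus $D_p$ is as connected as $\iota_{r-p}$, and Theorem \ref{ThmA} applies.
\end{proof}

\begin{defn}[{\cite[Remark 4.4 and Definition 4.5]{DH}}]
An integer $q_0\ge1$ is an \emph{initial parameter} if $\Hb^q(\iota_r)$ is bijective for all $q\le q_0$ and all $r<R$. Given $q_0$, put
\[
\widetilde\gamma(q,r):=\min_{q_0\le j\le q}\big\{\gamma\big(r+1-2(q-j)\big)-j\big\}
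\]
if $r+1\ge2(q-q_0)$, with $\min\emptyset=\infty$, and put $\widetilde\gamma(q,r):=-\infty$ otherwise. Define $\widetilde\tau(q,r)$ from $\tau$ in the same way.
\end{defn}

\begin{thm}[De la Cruz Mengual--Hartnick]\label{Main}
Let $q_0\ge1$ be an initial parameter of a measurable $(R,\gamma,\tau)$-Quillen family. Suppose that $q\ge0$ and $0\le r<R$ satisfy
\[
\min\{\widetilde\gamma(q,r),\,\widetilde\tau(q,r)-1\}\ge0 .
\]
Then $\Hb^q(\iota_r)\colon\Hb^q(G_{r+1})\to\Hb^q(G_r)$ is bijective and $\Hb^{q+1}(\iota_r)$ is injective.
\end{thm}

Substituting $k=q-j$, we can write the hypothesis as follows:
\begin{equation}\tag{$*_{q,r}$}
\begin{gathered}
r+1-2k\ge0,\qquad\gamma(r+1-2k)\ge q-k,\qquad\tau(r+1-2k)\ge q-k+1\\
\text{for all integers $k$ with }0\le k\le q-q_0 .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmB} from Theorem \ref{Main}]
Since $\Hb^0=\R$ and $\Hb^1=0$, we may take $q_0=1$. For fixed $q$, condition $(*_{q,r})$ consists of finitely many inequalities, each of which holds for all large $r$.
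\end{proof}

\section{Proof of the stable range}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{Main}]
We show by induction on $q\ge0$ that $\iota_r$ is $(q+1)$-connected for every integer $r<R$ satisfying $(*_{q,r})$. For $q<q_0$ this holds because $q_0$ is an initial parameter.

Let $q\ge q_0$. Taking $k=0$ in $(*_{q,r})$ gives $r\ge-1$, $\gamma(r+1)\ge q$ and $\tau(r+1)\ge q+1$. Now let $2\le2m\le q+1$, so that $0\le q-m<q$. Condition $(*_{q-m,\,r-2m})$ holds, because its inequalities for $k$ are those of $(*_{q,r})$ for $k+m$. By induction, $\iota_{r-2m}$ is $(q+1-m)$-connected, and hence $(q+2-2m)$-connected. Corollary \ref{Step} with $n=q+1$ shows that $\iota_r$ is $(q+1)$-connected.
\end{proof}

\begin{rem}
The condition $r<R$ in the definition of an initial parameter includes negative $r$. The same is needed in \cite[Lemma 5.1]{DH}, which invokes it at indices that may be negative. For $q_0=1$ it makes no difference.

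If $\tau(s)\le s$ for all $s$, as for the classical groups in \cite{DH,DH2}, it suffices for any $q_0$ to impose the condition for $0\le r<R$. To see this, run the induction over $r\ge0$ only. Since $2m\le q+1\le\tau(r+1)\le r+1$, a negative index occurs only when $2m=q+1=r+1$. There Corollary \ref{Step} asks that $\iota_{-1}$ be $1$-connected, which holds because $\Hb^1(G_0)=0$.
\end{rem}

\end{document}
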